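\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cox}{\hfill$\Box$}

\begin{document}

\begin{center}
{\large\bf DOMINATION BETWEEN TREES BY CONTRACTING\\ THE FIRST GENERATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf ABSTRACT:}
Pemantle and Peres proved that when vertices carry independent,
identically distributed labels, a spherically symmetric tree is at least
as likely to contain a path with a prescribed property as any tree whose
generations are no larger. We prove this by a single induction, in which
each step contracts the edges at the root and applies H\"older's
inequality once. The same step gives a recursive criterion for
domination by any tree whose branches at the root are isomorphic.

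\medskip
\noindent Keywords: tree, domination, spherical symmetry, H\"older's
inequality

\noindent Subject classification: Primary: 60E15; Secondary: 60K35.

\section{Introduction}

Let $T$ be a locally finite tree with root $\rho$. It may be finite or
infinite and may have leaves at any level. Its $n$th generation $T_n$ is
the set of vertices at distance $n$ from $\rho$, and an {\em $n$-path}
is a path $\rho,v_1,\ldots,v_n$ with $v_k\in T_k$ for each $k$. Give the
vertices other than the root independent real labels $X(v)$ with a
common law $\mu$. For a Borel set $B\subseteq\R^n$, put
\[
P_n(B;T)={\bf P}\bigl[(X(v_1),\ldots,X(v_n))\in B
\mbox{ for some $n$-path in } T\bigr].
\]
Such probabilities were studied by Evans \cite{Ev} and Lyons \cite{Ly}.
When the labels are transit times and $B=\{x: x_1+\cdots+x_n\le t\}$,
for instance, $P_n(B;T)$ is the chance that first-passage percolation
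gets to generation $n$ within time $t$. Examples from branching random
walks and random environments are surveyed in \cite{Pe}.

A tree is {\em spherically symmetric}, with growth numbers
$f(1),f(2),\ldots\ge0$, if for each $k\ge1$ all vertices of generation
$k-1$ have exactly $f(k)$ children. Pemantle and Peres \cite{PP94}
compared other trees with these by means of the following relation.

\begin{defn}
A tree $\Gamma$ {\em dominates} a tree $T$ if
$P_n(B;\Gamma)\ge P_n(B;T)$ for every law $\mu$, every $n\ge1$ and every
Borel set $B\subseteq\R^n$.
\end{defn}

Our purpose is to give a short proof of their main result,
\cite[Theorem~1]{PP94}.

\begin{thm}[Pemantle and Peres]\label{comparison}
Let $\Gamma$ be a spherically symmetric tree and let $T$ be any tree,
each finite or infinite. Then $\Gamma$ dominates $T$ if and only if
$|\Gamma_k|\ge|T_k|$ for all $k\ge1$.
\end{thm}

The case in which $\Gamma$ consists of disjoint paths from the root goes
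back to Benjamini and Peres \cite{BP}. The theorem was used in
\cite{PP94} to decide when first-passage percolation explodes (see
\cite{ADGO} for later work on that problem), and in \cite{PP95} to
compare the polar sets of Galton--Watson trees. We do not revisit these
applications.

The only earlier proof of the full theorem that we know is the original
one. It extends the probabilities for symmetric trees to a function
$\Psi$ of real, possibly fractional, generation sizes. Three inductions
then show that $\Psi$ is monotone, that it is log-convex, and that it
bounds the corresponding probability for an arbitrary tree. The last
induction treats the branches at the root separately. Their generation
sizes must then be averaged, which calls for both the fractional sizes
and the convexity.

Here the induction hypothesis is applied to all the branches together,
joined at a common root. The generations of this joined tree are those
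of the original tree, shifted by one, so the hypothesis of the theorem
is inherited and there is nothing to average. The theorem can therefore
serve as its own induction hypothesis, and the function $\Psi$, its
monotonicity and its log-convexity are not needed.

\medskip
\noindent{\bf Remarks:}

\noindent 1. Conditioning on the first generation and the use of
H\"older's inequality both come from \cite{PP94}. A close relative of
our contraction appears there in a counterexample, to which we return in
Section~3. The pattern of taking sections, applying induction and
integrating by H\"older's inequality is familiar from the inequalities
of Loomis and Whitney \cite{LW} and Finner \cite{Fi}.

\noindent 2. Apart from Fubini's theorem, we use only the following form
of H\"older's inequality: for measurable $g_1,\ldots,g_b:\R\to[0,1]$,
\begin{equation}\label{holder}
\left(\int (g_1\cdots g_b)^{1/b}\,d\mu\right)^{b}
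\le\prod_{i=1}^b\int g_i\,d\mu .
\end{equation}
(If some $g_i$ has integral zero, both sides vanish. Otherwise divide
each $g_i$ by its integral and integrate the arithmetic--geometric mean
inequality.)

\medskip
Section~2 contains the whole proof. Section~3 records what the inductive
step gives when $\Gamma$ is less symmetric.

\section{Domination by spherically symmetric trees}

\noindent{\bf Proof of Theorem~\ref{comparison}:}
For necessity, take $\mu$ uniform on $[0,1]$ and
$B=\R^{k-1}\times[0,1/2]$. Domination then says that
$1-2^{-|\Gamma_k|}\ge1-2^{-|T_k|}$, so $|\Gamma_k|\ge|T_k|$.

For sufficiency, fix $\mu$. Given a tree $S$ and a Borel set
$D\subseteq\R^n$, let
\[
\phi_n(S;D)=1-P_n(D^c;S)
\]
be the probability that every $n$-path of $S$ has its sequence of labels
in $D$. This is $1$ if $S$ has no $n$-path. We must show that if
$\Gamma$ is spherically symmetric and $|\Gamma_k|\ge|T_k|$ for all $k$,
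then
\begin{equation}\label{goal}
\phi_n(\Gamma;D)\le\phi_n(T;D).
\end{equation}

A {\em branch} of $S$ is the subtree formed by a vertex $w\in S_1$ and
its descendants, rooted at $w$. Call the branches $S^1,\ldots,S^m$. Let
$S^*$ be the tree obtained from $S$ by contracting all the edges at the
root, so that $S^*$ consists of the branches with their roots
identified. For $k\ge1$, generation $k$ of $S^*$ is generation $k+1$ of
$S$. Write $D_x=\{y\in\R^{n-1}:(x,y)\in D\}$. Since different branches
carry independent labels, for $n\ge2$ we have
\begin{align}
\phi_n(S;D)&=\prod_{i=1}^m\int\phi_{n-1}(S^i;D_x)\,d\mu(x),
\label{split}\\
\phi_{n-1}(S^*;D_x)&=\prod_{i=1}^m\phi_{n-1}(S^i;D_x)
\qquad\mbox{for every } x\in\R. \label{join}
\end{align}
In (\ref{split}), the $i$th integral is over the label of the $i$th
vertex of $S_1$.

We prove (\ref{goal}) by induction on $n$, for all such pairs $\Gamma,T$
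and all $D$ at once. The case $n=1$ holds because
$\phi_1(S;D)=\mu(D)^{|S_1|}$, with $0^0=1$. Let $n\ge2$ and
$b=|\Gamma_1|$. If $b=0$, both sides of (\ref{goal}) equal $1$.
Otherwise, attach new leaves to the root of $T$ until $|T_1|=b$. This
changes neither $\phi_n(T;D)$ nor $T^*$. The $b$ branches of $\Gamma$
are all isomorphic to $\Gamma^1$. Set
\[
g(x)=\phi_{n-1}(\Gamma^1;D_x),\qquad
g_i(x)=\phi_{n-1}(T^i;D_x)\quad(1\le i\le b).
\]

If $\Gamma$ has growth numbers $f(1),f(2),\ldots$, then $\Gamma^*$ is
spherically symmetric with growth numbers $f(1)f(2),f(3),f(4),\ldots$,
and
\[
|\Gamma^*_k|=|\Gamma_{k+1}|\ge|T_{k+1}|=|T^*_k|\qquad(k\ge1).
\]
So the induction hypothesis applies to $\Gamma^*$ and $T^*$. By
(\ref{join}) it gives, for every $x$,
\begin{equation}\label{pointwise}
g(x)^b=\phi_{n-1}(\Gamma^*;D_x)\le\phi_{n-1}(T^*;D_x)
=g_1(x)\cdots g_b(x).
\end{equation}
Now (\ref{split}), (\ref{pointwise}) and (\ref{holder}) yield
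\[
\phi_n(\Gamma;D)=\left(\int g\,d\mu\right)^{b}
\le\left(\int(g_1\cdots g_b)^{1/b}\,d\mu\right)^{b}
\le\prod_{i=1}^b\int g_i\,d\mu=\phi_n(T;D),
\]
which completes the induction. \Cox

\section{Other dominating trees}

Once the contracted trees have been compared, the inductive step needs
symmetry only at the root. This leads to a criterion that allows the
dominating tree to be irregular further out.

\begin{prop}\label{branches}
Suppose that the branches of $\Gamma$ are isomorphic as rooted trees.
Then $\Gamma$ dominates a tree $T$ if and only if $|\Gamma_1|\ge|T_1|$
and $\Gamma^*$ dominates $T^*$.
\end{prop}

\noindent{\bf Proof:}
Assume the two conditions. The first gives (\ref{goal}) for $n=1$. For
$n\ge2$, repeat the inductive step of Section~2, taking
(\ref{pointwise}) from the second condition.

Conversely, suppose that $\Gamma$ dominates $T$. Then
$|\Gamma_1|\ge|T_1|$ as in Section~2. Also
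$P_n(B;S^*)=P_{n+1}(\R\times B;S)$ for every tree $S$ and every Borel
set $B\subseteq\R^n$, so $\Gamma^*$ dominates $T^*$. \Cox

\medskip
Two remarks and a question conclude the paper.

\noindent 1. The assumption on the branches in
Proposition~\ref{branches} cannot be dropped. Figure~1 of \cite{PP94}
shows a tree $\Gamma$ of height three, with two nonisomorphic branches,
that fails to dominate the tree $T$ obtained by merging its two
first-generation vertices. For that pair, $|\Gamma_1|>|T_1|$ and
$\Gamma^*=T^*$.

\noindent 2. The proof of (\ref{goal}) works equally for labels in any
measurable space, and for independent labels whose law depends on the
generation. In the latter case the induction hypothesis is applied with
the sequence of laws shifted by one.

\medskip
\noindent{\bf Question:} The two conditions of
Proposition~\ref{branches} are necessary for domination whatever
$\Gamma$ is. For which trees $\Gamma$ are they sufficient for every $T$?

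\renewcommand{\baselinestretch}{1.0}\small

\end{document}
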